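\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}

\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\A{{\mathbb A}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\n{{\mathfrak n}}
\newcommand\x{{\mathbf x}}
\newcommand\y{{\mathbf y}}
\newcommand\z{{\mathbf z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Projective models of least degree for curves with many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small the degree of a projective model can be, for curves over $\F_q$ ($q$ a square) that attain the Drinfeld--Vl\u{a}du\c{t} bound. The ratio of the number of points to the degree is asymptotically at most $(\sqrt q-1)^2$ for smooth models (if $q\geq 49$), and at most $q-\sqrt q$ for arbitrary models spanning spaces of growing dimension (if moreover $q$ is odd and $q\neq 81$). Both constants are attained by explicit models of Drinfeld modular curves. The second one comes from a bound which is exact in every $\PP^r$.

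\medskip

AMS 2020 Mathematics Subject Classification 11G20 (primary), 11G09, 14G15, 14H50 (secondary).
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\ell$ be a power of a prime $p$, and let $q=\ell^2$. The Hermitian curve $x^{\ell+1}+y^{\ell+1}+z^{\ell+1}=0$ has $\ell^3+1$ points over $\F_q$. That is as many as its genus allows, and it is also very many for its degree. In large genus the first property is inherited by modular curves. If $N$ denotes the number of rational points and $g$ the genus, one has $N\leq(\ell-1+o(1))g$ by Drinfeld and Vl\u{a}du\c{t}~\cite{DV}, and families with $g\to\infty$ and $N/g\to\ell-1$ were found by Ihara~\cite{Ih} and by Tsfasman, Vl\u{a}du\c{t} and Zink~\cite{TVZ}. We call such families {\it optimal}.

We are concerned here with the second property. Homma~\cite{Ho} raised the problem of the asymptotic size of $N/d$, for $d$ the degree of a projective curve over $\F_q$. He observed that an optimal family, embedded by means of the Riemann--Roch theorem, gives the ratio $(\ell-1)/2$. Beelen, Montanucci and Vicino~\cite{BMV} reached $(q-\ell)/(\ell+1)$ with singular models of a tower of Garcia and Stichtenoth, and they gave the upper bound $q-1$, which is valid whatever the genus. As far as we know, that left a gap of a factor about $\sqrt q$ for optimal families. It was not clear whether they could have models of degree much smaller than their genus.

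We find the exact answer. For optimal families the largest possible limit of $N/d$ is
$$
(\sqrt q-1)^2\quad\text{for smooth models},\qquad q-\sqrt q\quad\text{if singularities are allowed}.
$$
In other words the least degrees are asymptotic to $g/(\sqrt q-1)$ and $g/\sqrt q$ respectively. The precise statement, with its conditions on $q$, is Corollary~\ref{main}. The second constant comes from an inequality which is not asymptotic. If a curve has many points with respect to its genus, then every non-degenerate morphism of degree $d$ from it to $\PP^r$ satisfies
\begin{equation}\label{bound}
N\ \leq\ \frac{(\ell-1)(\ell^{r+1}+1)}{\ell^r-1}\; d
\end{equation}
(Theorem~\ref{lower}). For $r=1$ this is the obvious bound $N\leq(q+1)d$, and for $r=2$ it is attained by the Hermitian curve. We show that it is attained for every $r$.

Our examples have two further features. Those that attain~(\ref{bound}) pass smoothly through all points of $\PP^r(\F_q)$, so space-filling curves in the sense of Katz~\cite{Ka} can be optimal and have degree of order $q^{r-1}$ at the same time (Theorem~\ref{singular}). The smooth ones are Frobenius non-classical curves of unbounded genus over a fixed field (Theorem~\ref{smooth}).

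The lower bounds for $d$ are proved in Section~\ref{sec-lower}. For smooth models they follow quickly from the work of St\"ohr and Voloch~\cite{SV} and of Hefez and Voloch~\cite{HV}. For~(\ref{bound}) we replace the osculating spaces in Pl\"ucker's formulas by the spans of consecutive Frobenius images of a point, and we apply the St\"ohr--Voloch bound to each of the associated curves in turn. Section~\ref{sec-modular} describes the Drinfeld modular curve $X_1(\n)$ in characteristic~$T$. Its cusps, its genus and its optimality are classical (\cite{Dr}, \cite{Ge}, \cite{VM}), but we recompute them, since we need exact orders of vanishing. In Section~\ref{sec-models} we take as projective coordinates the torsion points of the universal Drinfeld module. That gives the singular models. We then resolve their singularities by adding some Moore determinants as further coordinates.

Our constructions work for all squares $q$, but the lower bounds do not. We leave the best constant undetermined for $q\leq 25$, and in the singular case also for $q=81$ and for even $q$. In characteristic $2$ there is a real obstacle, see Remark~\ref{sharp}. Note finally that we do not try to compute Homma's constant itself, in whose definition the genus is unrestricted.

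\section{Lower bounds for the degree}\label{sec-lower}

In this section $X$ is a smooth, projective, geometrically connected curve over $\F_q$, with genus $g$, function field $K$, and $N$ rational points. All morphisms are defined over $\F_q$. The degree of $f\colon X\to\PP^r$ is that of $f^*{\cal O}(1)$, and $f$ is {\it non-degenerate} if its image lies in no hyperplane.

\subsection{The results of St\"ohr--Voloch and Hefez--Voloch}

A subspace $W$ of $K^s$ is the generic fibre of a subbundle ${\cal W}$ of ${\cal O}_X^s$, and we put $\deg W:=-\deg{\cal W}$. This is the degree of the morphism given by the Pl\"ucker coordinates of $W$. For $e$ a power of $p$, we write $\x^e$ for the vector of $e$-th powers of the coordinates of $\x$, and $W^{(e)}$ for the span of the $\x^e$, $\x\in W$. That operation commutes with sums and intersections, and it multiplies degrees by~$e$. A subspace is {\it defined over $K^e$} if it has the form $W^{(e)}$.

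If $\x\in K^{r+1}$ defines a non-constant morphism of degree $d$, then $\langle\x,\x^q\rangle$ is a plane. As $\x\wedge\x^q$ vanishes at all rational points, we have
\begin{equation}\label{secant}
\deg\,\langle\x,\x^q\rangle\ \leq\ (q+1)d-N .
\end{equation}
The next lemma is the bound of~\cite{SV} for plane curves, in the form that we need.

\begin{lem}[St\"ohr--Voloch]\label{SV}
Let $\x$ define a non-constant morphism of degree $d$, and let $e$ be a power of $p$ with $p\leq e\leq q$. If $\langle\x,\x^q\rangle$ is not defined over $K^e$, there is a power $\nu$ of $p$ with $1\leq\nu\leq e/p$ and
$$
2N\leq \nu(2g-2)+(q+2)d .
$$
\end{lem}

\begin{proof}
We can write $\x=(1,x,x_2,\dots,x_r)$ with $x$ non-constant. Put $m_i:=(x_i^q-x_i)/(x^q-x)$. Our plane is spanned by $(0,1,(m_i)_i)$ and $(1,0,(x_i^q-m_ix^q)_i)$, so some $m_i$ is not in $K^e$. Set $y:=x_i$, and write $m_i=z^\nu$ with $z\notin K^p$ and $\nu\leq e/p$. Let $\mu:=q/\nu$, which is divisible by $p$, and let $d'\leq d$ be the degree of $(1:x:y)$. Consider the vector
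$$
h:=(1,\ z,\ y^\mu-zx^\mu).
$$
Up to signs and order, $h^\nu$ is a Pl\"ucker vector of the plane spanned by $(1,x,y)$ and $(1,x^q,y^q)$. So~(\ref{secant}) gives $\nu\deg\langle h\rangle\leq(q+1)d'-N$. On the other hand $h\wedge dh=(1,-x^\mu,-y^\mu)\,dz$ is non-zero. It defines a regular section of $({\cal H}^{2}\otimes\Omega_X)^{\oplus 3}$, for ${\cal H}$ the pullback of ${\cal O}(1)$ by $h$. Hence $\mu d'\leq 2\deg\langle h\rangle+2g-2$. Multiplying by $\nu$ we get $qd'\leq 2(q+1)d'-2N+\nu(2g-2)$, and the lemma follows.
\end{proof}

A closed immersion $X\to\PP^r$ is {\it Frobenius non-classical} if the tangent line at each point contains the image of that point under Frobenius, that is, if $\x\wedge d\x\wedge\x^q=0$.

\begin{lem}[Hefez--Voloch \cite{HV}]\label{HV}
A Frobenius non-classical closed immersion of degree $d$ satisfies $N=(q-1)d-(2g-2)$.
\end{lem}

\begin{proof}
Let ${\cal L}:={\cal O}_X(1)$. The bivector $\x\wedge d\x$, with values in ${\cal L}^2\otimes\Omega_X$, vanishes nowhere. The bivector $\x\wedge\x^q$, with values in ${\cal L}^{q+1}$, vanishes exactly at the rational points. Those zeros are simple: if $P$ is rational, $s$ is a local parameter, and one coordinate which is non-zero at $P$ is set equal to $1$, then $\x\wedge\x^q=-s\,\x(P)\wedge\x'(P)+O(s^2)$. By hypothesis the two bivectors are proportional. Their ratio is a section of ${\cal L}^{q-1}\otimes\Omega_X^{-1}$ whose divisor has degree $N$.
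\end{proof}

\subsection{Arbitrary morphisms}

\begin{theo}\label{lower}
Assume that $\ell\geq 5$ and that
\begin{equation}\label{hyp}
2g-2\ \leq\ \frac{p(\ell-4)}{(\ell-1)^2}\,N .
\end{equation}
Then inequality~{\rm(\ref{bound})} holds for every non-degenerate morphism $X\to\PP^r$, $r\geq1$, of degree $d$.
\end{theo}

\begin{rema}\label{sharp}
The constant in~(\ref{hyp}) is about $p/\ell$, and it cannot be much enlarged. Indeed the normalization of the plane curve
$$
y^q-y=x^{\ell/p}(x^q-x)
$$
has $q^2+1$ points, and the degree is $q+\ell/p$, so~(\ref{bound}) fails. Each subcover of degree $p$ of the $x$-line has an Artin--Schreier equation whose right-hand side is a polynomial of degree $p\ell+1$. The genus is therefore $p\ell(q-1)/2$, and $(2g-2)/N<p/\ell$. When $p=2$ this curve even has $N>(\ell-1)(g-1)$.
\end{rema}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\x\in K^{r+1}$ define the morphism. For $0\leq i\leq r+1$ put
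$$
U_i:=\langle\x,\x^q,\dots,\x^{q^{i-1}}\rangle,\qquad d_i:=\ell^{1-i}\deg U_i .
$$
The coordinates of $\x$ are linearly independent over $\F_q$, so their Moore determinant is non-zero, and $U_i$ has dimension $i$. In particular $d_0=d_{r+1}=0$, and $d_1=d$. Set $B:=N/(\ell-1)^2$, and let $I\geq1$ be the least index such that $d_I\geq B$ or $I=r+1$.

We claim that, for $1\leq i<I$, the space $U_i$ is defined over $K^{\ell^{i-1}}$ and
\begin{equation}\label{plucker}
(q+1)d_i\ \geq\ N+\ell(d_{i-1}+d_{i+1}).
\end{equation}
The first assertion is empty for $i=1$. Assume it for some $i<I$ and write $U_i=W^{(\ell^{i-1})}$, so that $\deg W=d_i$. We shall deduce~(\ref{plucker}), and the first assertion for $i+1$. Put
$$
W^-:=W\cap W^{(q)},\qquad W^+:=W+W^{(q)} .
$$
The twists of those spaces by $\ell^{i-1}$ are $U_{i-1}^{(q)}$ and $U_{i+1}$ respectively. So they have dimensions $i-1$ and $i+1$, and degrees $\ell d_{i-1}$ and $\ell d_{i+1}$. If $w$ is a Pl\"ucker vector of $W$, then $w$ and $w^q$ are independent, and
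$$
\Pi:=\langle w,w^q\rangle=\det(W^-)\wedge W^+\ \subset\ \textstyle\bigwedge^iK^{r+1}.
$$
The map $\det({\cal W}^-)\otimes({\cal W}^+/{\cal W}^-)\to\bigwedge^i{\cal O}_X^{r+1}$ is injective on every fibre, so its image is the subbundle attached to $\Pi$. It follows that
$$
\deg\Pi=\deg W^-+\deg W^+=\ell(d_{i-1}+d_{i+1}),
$$
and~(\ref{plucker}) is inequality~(\ref{secant}) for $w$.

Next, $\Pi$ is defined over $K^\ell$. Otherwise Lemma~\ref{SV} applied to $w$ with $e=\ell$, together with~(\ref{hyp}) and $d_i<B$, would give
$$
2N<\frac{\ell(\ell-4)}{(\ell-1)^2}N+\frac{q+2}{(\ell-1)^2}N=2N .
$$
Now $W^+$ is spanned by the contractions of the vectors of a basis of $\Pi$ with the standard $(i-1)$-covectors. So $W^+$ is defined over $K^\ell$ too, and $U_{i+1}$ is defined over $K^{\ell^i}$. This proves the claim.

To conclude we compare the $d_i$ with the numbers
$$
s_i:=B\Bigl(1-\frac{\ell^i+\ell^{r+1-i}}{1+\ell^{r+1}}\Bigr).
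$$
Those satisfy~(\ref{plucker}) with equality, they are at most $B$, and $s_0=s_{r+1}=0$. Hence $\varepsilon_i:=d_i-s_i$ is non-negative for $i=0$ and for $i=I$, and $(q+1)\varepsilon_i\geq\ell(\varepsilon_{i-1}+\varepsilon_{i+1})$ in between. As $q+1>2\ell$, the minimum of $\varepsilon_0,\dots,\varepsilon_I$ cannot be negative. Therefore
\[
d\ \geq\ s_1=\frac{\ell^r-1}{(\ell-1)(\ell^{r+1}+1)}\,N .\qedhere
\]
\end{proof}

\subsection{Closed immersions}

\begin{propo}\label{lowersmooth}
Assume that $\ell\geq5$, $N\geq1$ and $N\geq5(g-1)$. Then every closed immersion of $X$ in a projective space has degree $d\geq(N+2g-2)/(q-1)$, with equality if and only if it is Frobenius non-classical.
\end{propo}

\begin{proof}
By Lemma~\ref{HV} we need only prove the strict inequality when the immersion is not Frobenius non-classical. In that case $\langle\x,\x^q\rangle$ is not defined over $K^p$, because a plane defined over $K^p$ is stable under derivations. So Lemma~\ref{SV} gives $(q+2)d\geq 2N-(2g-2)$. It remains to see that
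$$
\frac{2N-(2g-2)}{q+2}>\frac{N+2g-2}{q-1},
$$
that is, $(q-4)N>(4q+2)(g-1)$. This holds because $5(q-4)>4q+2$.
\end{proof}

\section{The modular curve $X_1(\n)$ in characteristic $T$}\label{sec-modular}

From now on $\ell$ is arbitrary. In this section we work over an algebraic closure $k$ of $\F_\ell$. Let $\n\in\F_\ell[T]$ be monic irreducible, of degree $n\geq2$, and put
$$
M:=\F_\ell[T]/(\n),\qquad Q:=\ell^n,\qquad c:=\frac{Q-1}{\ell-1},\qquad N:=\frac{Q^2-1}{q-1}.
$$
The degree of $a\in M^*$ means that of its representative of degree less than $n$. We record that
\begin{equation}\label{identities}
(\ell+1)N=(\ell-1)c^2+2c\qquad\text{and}\qquad \sum_{b\in M^*/\F_\ell^*}\ell^{\deg b}=\sum_{i=0}^{n-1}q^i=N .
\end{equation}

\subsection{The affine curve}

Write $\tau$ for the $\ell$-th power map. A Drinfeld module $\phi$ with $\phi_T=u\tau+\Delta\tau^2$ is the $\F_\ell$-algebra morphism $a\mapsto\phi_a$, from $\F_\ell[T]$ to polynomials in $\tau$, having that value at $T$. Let $Y\subset\A^1\times\Gm$ be the scheme of pairs $(u,\Delta)$ such that $\phi_\n(1)=0$. The functions $x_a:=\phi_a(1)$ on $Y$ depend $\F_\ell$-linearly on $a\in M$, and
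\begin{equation}\label{recursion}
x_{Ta}=ux_a^\ell+\Delta x_a^q .
\end{equation}
As $\n$ is prime, $x_a$ is a unit for $a\neq0$. If $\phi$ has coefficients $(u_0,\Delta_0)$, with $\Delta_0$ invertible, and if $\lambda$ is an invertible root of $\phi_\n$, then the pair $(\phi,\lambda)$ gives the point of $Y$ at which
\begin{equation}\label{scaling}
u=u_0\lambda^{\ell-1},\qquad \Delta=\Delta_0\lambda^{q-1},\qquad x_a=\phi_a(\lambda)/\lambda .
\end{equation}

We apply this to $\psi_T=t\tau+\tau^2$. Let $Z$ be the scheme of pairs $(t,y)$ with $y$ invertible and $\psi_\n(y)=0$, and put $y_a:=\psi_a(y)$. The polynomial $\psi_\n(y)$ is monic of degree $Q^2$ in $y$, with derivative $\n(0)\neq0$. So $t\colon Z\to\A^1$ is finite \'etale of degree $Q^2-1$. By~(\ref{scaling}), $Z$ is also the \'etale covering $y^{q-1}=\Delta$ of $Y$, and the function $j:=u^{\ell+1}/\Delta$ pulls back to $t^{\ell+1}$.

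It follows that $Y$ is a smooth curve, and that $j\colon Y\to\A^1$ is finite of degree $c(Q+1)$. The form $\eta:=dj/j$ pulls back to $dt/t$. So it has no zero on $Y$, and it has simple poles at the $N$ points where $u=0$. Those are the {\it supersingular points}. Differentiating $y_{Ta}=ty_a^\ell+y_a^q$ we find
\begin{equation}\label{derivative}
dy_a=t\,y_{a/T}^\ell\,\eta .
\end{equation}
We denote by $X$ the smooth compactification of $Y$, not yet known to be connected. Its {\it cusps} are the poles of $j$.

\subsection{Cusps}\label{sec-cusps}

We write down Drinfeld's Tate uniformization~\cite{Dr} in our situation. Let $L:=k((\delta))$, and let $v$ be the valuation of $\overline L$ with $v(\delta)=1$. Put $\chi_T:=\tau+\delta\tau^2$, so that $j=1/\delta$, and put $\rho_a:=a(\tau)$. Define $E_0:=1$, and define $E_i\in\delta k[[\delta]]$ for $i\geq1$ by
$$
E_i-E_i^\ell=\delta E_{i-1}^q .
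$$
Then $v(E_i)=(q^i-1)/(q-1)$, so $E(z):=\sum E_iz^{\ell^i}$ is entire. The recursion says that $E\circ\rho_a=\chi_a\circ E$. The first slope of the Newton polygon of $E$ is $1/(\ell-1)$. Hence $E$ has a zero $\omega$ with $v(\omega)=-1/(\ell-1)$, and $v(E(z))=v(z)$ whenever $v(z)>v(\omega)$.

Each non-zero root $\lambda$ of $\chi_\n$ gives by~(\ref{scaling}) an embedding in $\overline L$ of the function field of a component of $X$. The restriction of $v$ is $\ord_P/e_P$, for some cusp $P$ at which $j$ has a pole of order $e_P$. We use two kinds of roots.

\medskip

First let $\zeta\in k^*$ be a root of the separable polynomial $\rho_\n$, and take $\lambda=E(\zeta)$. The embedding is then in $L$, so $\delta$ is a uniformizer at the cusp, which we say is {\it of the first kind}. All the $\chi_a(\lambda)=E(\rho_a(\zeta))$, $a\in M^*$, are units. With $\epsilon:=\zeta^{\ell-1}$ we have
\begin{equation}\label{firstkind}
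x_T=E(\zeta^\ell)/E(\zeta)=\epsilon+\epsilon(\epsilon^\ell-\epsilon)\delta+O(\delta^2).
\end{equation}
Here $\epsilon$ is not in $\F_\ell$, or else $\zeta$ would be killed by both $\rho_{T-\epsilon}$ and $\rho_\n$. So $x_T-\epsilon$ is a uniformizer. As $\epsilon$ takes $c$ values, we obtain $c$ cusps, which are separated by $x_T$.

\medskip

Next choose $z$ with $\rho_\n(z)=\omega$, so that $v(z)=v(\omega)/Q$. Then $E(z)$ is a root of $\chi_\n$. The elements $\lambda_a:=\chi_a(E(z))=E(\rho_a(z))$ satisfy
\begin{equation}\label{secondkind}
Q\,v(\lambda_a)=-\frac{\ell^{\deg a}}{\ell-1}\qquad(a\in M^*).
\end{equation}
For $b\in M^*/\F_\ell^*$ let $P_b$ be the cusp given by $\lambda=\lambda_b$, so that $x_a=\lambda_{ab}/\lambda_b$ there. We say it is {\it of the second kind}. The $P_b$ are distinct, because $\ord_{P_b}(x_a)$ is largest exactly when $a\in\F_\ell^*b^{-1}$. The function $s:=x_{1/b}/x_{T/b}=\lambda_1/\lambda_T$ has $v(s)=1/Q$, so $Q$ divides $e_{P_b}$.

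\medskip

Since $j$ has degree $c+cQ$, we have found all the cusps, and $e_{P_b}=Q$. Thus $\ord_{P_b}=Qv$, and $s$ is a uniformizer at $P_b$.

\subsection{Connectedness and genus}

\begin{propo}\label{genus}
The curve $X$ is connected, and its genus satisfies $2g-2=c(c-2)-N$. Equivalently,
$$
g=\frac{(Q-\ell)(Q-q)}{(\ell-1)(q-1)},\qquad N=(\ell-1)(g-1)+\ell c .
$$
\end{propo}

\begin{proof}
Take a component of $X$, and let $S$ be the set of $b$ such that $P_b$ lies on it. The component contains a cusp. If $S$ were empty, $x_T$ would have no pole on it, hence would be constant, contradicting~(\ref{firstkind}). For any $a\in M^*$ the divisor of $x_a$ on our component has degree $0$. By~(\ref{secondkind}) this means that
$$
\sum_{b\in S}\ell^{\deg(ab)}=\sum_{b\in S}\ell^{\deg b}.
$$
Modulo $\ell$ the left-hand side is $1$ if $a^{-1}\in S$, and $0$ otherwise. So $S$ is the whole of $M^*/\F_\ell^*$, and there is only one component.

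We now compute the divisor of $\eta$. It has simple poles at the cusps of the first kind. At $P_b$, formulas~(\ref{derivative}) and~(\ref{scaling}) give
$$
ds=\frac{\lambda_T\lambda_{1/T}^\ell-\lambda_1^{\ell+1}}{\lambda_T^2}\;\eta .
$$
The element $1/T$ of $M$ has degree $n-1$. By~(\ref{secondkind}) the first term of the numerator dominates, and the fraction has order $(\ell-Q)/(\ell-1)=1-c$. So $\eta$ has order $c-1$ at $P_b$, and $2g-2=-N-c+c(c-1)$. The other formulas follow by~(\ref{identities}).
\end{proof}

\section{Projective models}\label{sec-models}

\subsection{A singular model in $\PP^{n-1}$}

\begin{theo}\label{singular}
For every $n\geq2$, the curve $X$ has a form $X_\n$ over $\F_q$ with exactly $N$ rational points. There is a morphism $f\colon X_\n\to\PP^{n-1}$ over $\F_q$, birational onto its image, of degree
$$
d_{\rm sing}=\frac{(Q-1)(\ell^{n-1}-1)}{(\ell-1)(q-1)} .
$$
Every point of $\PP^{n-1}(\F_q)$ is a smooth point of the image, and equality holds in~{\rm(\ref{bound})}.
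\end{theo}

\begin{proof}
We view $\PP^{n-1}$ as the space of lines in $\Hom_{\F_\ell}(M,k)$, and we define $f$ by the linear form $a\mapsto x_a$.

Equations~(\ref{recursion}) for $a=1$ and $a=T$ form a linear system in $(u,\Delta)$, with determinant $(x_T^\ell-x_T)^\ell$. That determinant is invertible on $Y$ and at the cusps of the first kind. So $f$ is injective and unramified on $Y$. No cusp maps into $f(Y)$. Indeed $\Delta$ vanishes at the cusps of the first kind, and by~(\ref{secondkind}) the linear form $f(P_b)$ vanishes at $b^{-1}$.

The hyperplane on which the coordinate of index $1$ vanishes meets $X$ only at the $P_b$, with multiplicities $(\ell^{n-1}-\ell^{\deg b})/(\ell-1)$. By~(\ref{identities}) the degree of $f$ is $(c\ell^{n-1}-N)/(\ell-1)$, which is $d_{\rm sing}$.

Now for the structure over $\F_q$. For a linear form $\xi$, set $(F\xi)(a):=\xi(a/T)^q$. This is a $q$-semilinear bijection, so by Lang's theorem it is the standard Frobenius in a suitable basis. It preserves $f(X)$, on which it is induced by the map
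\begin{equation}\label{frob}
(t,y)\mapsto(t^q,\,y_{1/T}^q)
\end{equation}
from $Z$ to itself. So in that basis $f(X)$ is defined over $\F_q$, and we let $X_\n$ be its normalization. When $t=0$ we have $y_a=y_{a/T}^q$, so the supersingular points are rational. They have distinct images, and their number $N$ is that of the points of $\PP^{n-1}(\F_q)$. So they fill that set. Each of those images has a single preimage, at which $f$ is unramified. They are therefore smooth points, and $X_\n$ has no other rational point. Finally $N/d_{\rm sing}=(\ell-1)(\ell^n+1)/(\ell^{n-1}-1)$.
\end{proof}

\subsection{A smooth model in $\PP^{2n-1}$}

\begin{theo}\label{smooth}
Assume that $n>2$ and $n\equiv2\bmod 2(\ell-1)$. Then $X_\n$ has a Frobenius non-classical closed immersion in $\PP^{2n-1}$ over $\F_q$, of degree
$$
d_{\rm sm}=\frac{c(c-2)}{q-1}=\frac{N+2g-2}{q-1}.
$$
\end{theo}

\begin{rema}
The coordinates that we add are maximal minors of a Moore matrix, as in Ore's description~\cite{Or} of the roots of the adjoint of an additive polynomial. They behave at the cusps of the second kind as the $x_a$ do at those of the first kind.
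\end{rema}

\begin{proof}[Proof of Theorem~\ref{smooth}]
The congruence on $n$ implies that
$$
m:=\frac{\ell^{n-1}-\ell}{(\ell-1)(q-1)}
$$
is a positive integer. Let $V:=M\oplus\bigwedge^{n-1}M$, the exterior power being over $\F_\ell$. To a pair $(\phi,\lambda)$ as in~(\ref{scaling}) we attach the linear form $\xi$ on $V$ given by
$$
\xi(a):=\phi_a(\lambda),\qquad
\xi(a_0\wedge\dots\wedge a_{n-2}):=\Delta_0^m\,\det\bigl(\phi_{a_i}(\lambda)^{\ell^h}\bigr)_{0\leq i,h\leq n-2}.
$$
The determinant is homogeneous of degree $1+m(q-1)$. So, up to a scalar, $\xi$ only depends on the point of $Y$, and it defines a morphism $\iota\colon X\to\PP^{2n-1}$. Every non-zero $\alpha\in\bigwedge^{n-1}M$ is decomposable, and corresponds to a hyperplane $H_\alpha$ of $M$.

On $Y$, the values $\xi(a)$ and $\xi(\alpha)$ are units for all non-zero $a$ and $\alpha$, by Moore's formula. There $\iota$ is injective and unramified, since $f$ is. At a cusp of the first kind the $\xi(a)$ are units, and the $\xi(\alpha)$ vanish because $\Delta_0=\delta$. By~(\ref{firstkind}), $\iota$ separates those cusps and is unramified at each of them.

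Let us turn to $P_b$, where $\xi(a)=\lambda_{ab}$. The hyperplane $bH_\alpha$ has a basis whose degrees $n_0<\dots<n_{n-2}$ are all the integers from $0$ to $n-1$ but one. Call the missing one $e$. Every value of $e$ occurs, and $e=0$ exactly when $b^{-1}\notin H_\alpha$. Among the permutations $\sigma$, the sum $\sum_i\ell^{n_i+\sigma(i)}$ has a strict maximum at the identity, equal to
$$
\sum_{i=0}^{n-2}\ell^{2i+1}-(\ell-1)\sum_{i=0}^{e-1}q^i .
$$
So the diagonal term dominates in the determinant, and~(\ref{secondkind}) yields
\begin{equation}\label{orders}
Q\,v(\xi(\alpha))=-\kappa+\sum_{i=0}^{e-1}q^i,\qquad\text{where}\quad
\kappa:=\frac{\ell c}{q-1}=m+\frac{\ell^{n-1}}{\ell-1}.
\end{equation}
Moreover $Q\,v(\xi(a))\geq m-\kappa$ for all $a\in M$. The linear form $\iota(P_b)$ thus vanishes on $M$, so it differs from the images already considered. It vanishes at $\alpha$ exactly when $b^{-1}\in H_\alpha$, so it determines the class of $b$. If $\alpha$ and $\alpha'$ have $e=0$ and $e=1$ respectively, then $\xi(\alpha')/\xi(\alpha)$ is a uniformizer at $P_b$ by~(\ref{orders}). We have shown that $\iota$ is injective and unramified everywhere. It is therefore a closed immersion.

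The hyperplane $\xi(1)=0$ meets $X$ only at the $P_b$, with multiplicities $\kappa-\ell^{\deg b}/(\ell-1)$. By~(\ref{identities}) the degree of $\iota$ is
$$
c\kappa-\frac N{\ell-1}=\frac{\ell c^2-(\ell+1)N}{q-1}=\frac{c(c-2)}{q-1}.
$$

Let $\theta$ be the automorphism of $V$ induced by multiplication by $1/T$, and set $F\xi:=(\xi\circ\theta)^q$. As before, $F$ is the standard Frobenius in a suitable basis. It induces the map~(\ref{frob}), so $\iota$ is a morphism on $X_\n$ defined over $\F_q$.

It remains to look at tangent lines. On $Z$, let $\y_i$ be the linear form $a\mapsto y_a^{\ell^i}$ on $M$, and let $\z_i:=\y_i\circ\theta$. Then $\y_i=t^{\ell^i}\z_{i+1}+\z_{i+2}$, and
$$
\xi=(\y_0,\ \y_0\wedge\dots\wedge\y_{n-2}),\qquad F\xi=(\z_2,\ \z_2\wedge\dots\wedge\z_n).
$$
For $\partial:=t\,d/dt$ we have $\partial\y_i=0$ if $i\geq1$, and $\y_0-\partial\y_0=\z_2$ by~(\ref{derivative}). Hence
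$$
\xi-\partial\xi=(\z_2,\ \z_2\wedge\y_1\wedge\dots\wedge\y_{n-2})=F\xi ,
$$
and $\iota$ is Frobenius non-classical.
\end{proof}

\begin{rema}
We have computed $d_{\rm sm}$, $g$ and the number of points independently of each other, so their agreement with Lemma~\ref{HV} checks the orders~(\ref{orders}). Likewise, for $n=3$, equations~(\ref{recursion}) show that the singular model is the plane curve $\det(x_{Ta},x_a^\ell,x_a^q)=0$, with $a$ running through a basis of $M$. Its degree $1+\ell+q$ is indeed $d_{\rm sing}$. Here are the smallest cases of Theorem~\ref{smooth}.
\begin{center}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$q$ & $n$ & $N$ & $g$ & $d_{\rm sing}$ & $d_{\rm sm}$\\
\hline\hline
4 & 4 & 85 & 56 & 35 & 65\\
\hline
4 & 6 & 1365 & 1240 & 651 & 1281\\
\hline
9 & 6 & 66430 & 32670 & 11011 & 16471\\
\hline
\end{tabular}
\end{center}
\end{rema}

\subsection{Optimal families}

\begin{coro}\label{main}
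Let $(X_i)$ be an optimal family of curves over $\F_q$, and let $f_i\colon X_i\to\PP^{r_i}$ be non-degenerate morphisms over $\F_q$.
\begin{enumerate}
\item If $q\geq49$ and the $f_i$ are closed immersions, then
$$
\limsup_i\ \frac{\#X_i(\F_q)}{\deg f_i}\ \leq\ (\sqrt q-1)^2 .
$$
\item If $q\geq49$ is odd, $q\neq81$, and $r_i\to\infty$, then
$$
\limsup_i\ \frac{\#X_i(\F_q)}{\deg f_i}\ \leq\ q-\sqrt q .
$$
\end{enumerate}
For every square $q$, the first constant is attained by an optimal family with closed immersions, and the second one by an optimal family with morphisms that are birational onto their images and injective on rational points.
\end{coro}

(The condition $r_i\to\infty$ is automatic when the $f_i$ are injective on rational points.)

\begin{proof}
Write $N_i$ for the number of points of $X_i$ and $g_i$ for its genus. In the first case $\ell-1>5$, so Proposition~\ref{lowersmooth} applies for $i$ large. It gives $(q-1)\deg f_i\geq(1+o(1))N_i(\ell+1)/(\ell-1)$, which is the first bound.

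In the second case we have $2(\ell-1)<p(\ell-4)$, because either $p\geq5$ and $\ell\geq7$, or $p=3$ and $\ell\geq27$. So~(\ref{hyp}) holds for $i$ large, and Theorem~\ref{lower} applies. The constant in~(\ref{bound}) tends to $\ell(\ell-1)$ as $r$ grows.

Finally the curves $X_\n$, with $n\to\infty$, form an optimal family by Proposition~\ref{genus}. Theorems~\ref{singular} and~\ref{smooth} give $N/d_{\rm sing}\to q-\ell$ and $N/d_{\rm sm}\to(\ell-1)^2$.
\end{proof}

\end{document}
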